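# THE NEXT TO LEADING TERM OF THE CONCENTRATION IN ONE-DIMENSIONAL TWO-SPECIES ANNIHILATION

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the first correction to the $t^{-1/4}$ decay in the reaction $A+B\to\emptyset$ of hard-core particles diffusing on a chain. For uncorrelated symmetric initial conditions and every annihilation rate we prove that
$$c(t)=(2\pi)^{-3/4}\sqrt{c(0)}\;t^{-1/4}+\frac{\ln t}{32\pi^2\sqrt t}+O\Big(\sqrt{\tfrac{\ln t}{t}}\Big).$$
The second term depends neither on the rate nor on the initial concentration. We also obtain both terms in the crossover regime of slightly unequal concentrations. A similarity transformation extends the result to systems with two-species coagulation.

## 1 Introduction

In one dimension the reaction $A+B\to\emptyset$ separates the two species into growing domains. Its decay is therefore governed by fluctuations of the initial state and not by rate equations [1, 2, 3].

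Simon [4] studied the model in which hard-core particles hop with rate 1 and neighbouring $A$ and $B$ particles annihilate with rate $a$. For equal initial concentrations $c_0$ he tested the law
$$c_A(t)=c_B(t)=K\sqrt{c_0}\;t^{-1/4}+O(t^{-x}). \tag{1.1}$$
His simulations gave $K=0.247\pm0.004$, with no visible dependence on $a$. This favours the value $K=(2\pi)^{-3/4}$ of Toussaint and Wilczek [2] over the value $(32\pi)^{-1/4}$ given by a closure scheme [5]. The exponent $x$ was left open.

The rigorous results known to us concern the leading term. Bramson and Lebowitz treated independent walkers which react instantaneously. They proved the order $t^{-1/4}$ [6] and a Gaussian scaling limit, which fixes the amplitude [7]. Belitsky [8] proved bounds of order $t^{-1/4}$ for the exclusion model with annihilation on contact ($a=2$). Finite rates were studied by Lee and Cardy [9], whose field theory is controlled only above two dimensions.

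Two non-rigorous results describe the fronts between domains. Leyvraz and Redner [10] found that the gaps between domains have width $t^{3/8}$. Barkema, Howard and Cardy [11] found that the position of a stationary front has a logarithmic variance. To our knowledge the second term of (1.1) has not been determined.

**First**, we prove that for every $a>0$ and $0<c_0\le\frac12$
$$c_A(t)=c_B(t)=\frac{\sqrt{c_0}}{(2\pi)^{3/4}\,t^{1/4}}+\frac{\ln t}{32\pi^2\sqrt t}+O\Big(\sqrt{\tfrac{\ln t}{t}}\Big). \tag{1.2}$$
Hence $K=(2\pi)^{-3/4}$ at all rates, and (1.1) holds for every $x<\frac12$ but fails for $x=\frac12$.

**Secondly**, we allow an imbalance of the two species as large as the leading term itself. Let $\mathcal N$ be a standard normal variable and put
$$\Sigma_t^2=\frac{2c_0}{\sqrt{8\pi t}},\qquad n_0(t)=E\,|m+\Sigma_t\mathcal N|,\qquad n_1(t)=\frac{\ln t}{16\pi^2\sqrt t}\;e^{-m^2/2\Sigma_t^2}.$$

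**Theorem.** *Fix $a>0$, $0<c_0\le\frac12$ and $\bar m\ge0$. On the infinite chain let the sites be initially independent, with $c_A(0)=c_0+m/2$ and $c_B(0)=c_0-m/2$. There is a constant $C=C(a,c_0,\bar m)$ such that*
$$\big|c_A(t)+c_B(t)-n_0(t)-n_1(t)\big|\le C\sqrt{\frac{\ln t}{t}} \tag{1.3}$$
*for all $t\ge2$ with $|m|\le\bar m\,t^{-1/4}$.*

Since $c_A-c_B=m$ is conserved, this gives both concentrations. The case $m=0$ is (1.2).

The following picture explains the coefficient. It is not used in the proof. Evolve the initial charge with the heat equation. By Rice's formula the solution has $1/(2\pi\sqrt t)$ zeros per site. At a zero of slope $J$, the formula of [11] with the lengths $t^{1/2}$ and $t^{3/8}$ predicts a front displacement $y$ of variance $\ln t/(8\pi|J|)$. The displacement leaves $|J|y^2/2$ particles on the wrong side of the zero. The mean of this number is $\ln t/16\pi$, whatever the slope. Multiplying by the density of zeros gives the second term of (1.2).

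Section 2 contains the equation for the charge and three general estimates. In Section 3 we compute the absolute value of the charge averaged over a window slightly wider than $t^{3/8}$. In Section 4 we prove the Theorem and apply it to equivalent models.

## 2 The Master Equation and the Charge Field

### 2.1 Definitions

The charge $\sigma_t(x)$ is $1$, $-1$ or $0$ if the site $x\in\mathbb Z$ carries an $A$, a $B$ or nothing. The master equation contains the following processes and their mirror images:

- diffusion, $A\emptyset\to\emptyset A$ and $B\emptyset\to\emptyset B$, with rate 1;
- annihilation, $AB\to\emptyset\emptyset$, with rate $a$.

Let $\eta=|\sigma|$. Let $\chi(x)$ be $1$ if the bond $(x,x+1)$ is in the state $AB$, $-1$ if it is in the state $BA$, and $0$ otherwise. With $n(t)=E\eta_t(0)=c_A(t)+c_B(t)$ and $\rho(t)=E|\chi_t(0)|$ we have
$$n'(t)=-2a\rho(t). \tag{2.1}$$

We write $E_0$ for the expectation given $\sigma_0$, and $\|X\|_2^2=EX^2$. Constants $C$, and those implied by $O(\cdot)$, depend only on $a$, $c_0$ and $\bar m$.

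**The heat kernel.** Let $\nabla f(x)=f(x+1)-f(x)$, let $\Delta$ be the lattice Laplacian, and let $p_s$ be the kernel of $P_s=e^{s\Delta}$. Let $\varphi_v$ be the centred normal density of variance $v$. The Fourier representation of $p_s$ gives the standard bounds
$$|\nabla^kp_s(x)|\le C(1+s)^{-(k+1)/2}e^{-2|x|/\sqrt{1+s}}\qquad(k=0,1,2), \tag{2.2}$$
$$\nabla^kp_s(x)=\varphi_{2s}^{(k)}(x)+O(s^{-(k+2)/2})\qquad(k=0,1;\ s\ge1). \tag{2.3}$$

**The charge equation.** Every event on the bond $(x,x+1)$ carries one unit of charge across it. The mean current is $-\nabla\sigma(x)+(a-2)\chi(x)$, and the total rate of events is
$$q(x)=\eta(x)+\eta(x+1)-2\eta(x)\eta(x+1)+a|\chi(x)|. \tag{2.4}$$
Let $M_t(x)$ be the transported charge minus the time integral of the mean current. The $M(x)$ are orthogonal martingales with jumps $\pm1$ and brackets $d\langle M(x)\rangle=q(x)\,dt$.

Put $u_t=P_t\sigma_0$. Let $f_r(x)$ be Lipschitz in $r$ and exponentially decaying in $x$; it may depend on $\sigma_0$. Summation by parts gives
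$$\sum_xf_t(\sigma_t-u_t)=\int_0^t\sum_x(\partial_rf_r+\Delta f_r)(\sigma_r-u_r)\,dr+\int_0^t\sum_x\nabla f_r\,\big[dM_r+(a-2)\chi_r\,dr\big]. \tag{2.5}$$
The choice $f_r=p_{t-r}$ yields
$$E\,|E_0\sigma_t(0)-u_t(0)|\le CD(t),\qquad D(t)=\int_0^t\frac{\rho(r)\,dr}{\sqrt{1+t-r}}. \tag{2.6}$$

Set $\operatorname{sgn}0=1$, and call a particle *misplaced* if its charge is opposite to $\operatorname{sgn}u$ at its site. The variable $\omega=\eta-\sigma\operatorname{sgn}u$ equals 2 on misplaced particles and 0 elsewhere. By (2.6),
$$E\omega_t(0)=n(t)-E|u_t(0)|+O(D(t)). \tag{2.7}$$

**Normal approximation.** We use two forms of the Berry–Esseen theorem. Consider a sum of independent centred vectors in $\mathbb R$ or $\mathbb R^2$, each bounded by $b$, such that the sum has identity covariance.

- (N1) The probability of any convex set differs from its standard normal value by at most $Cb$ [12].
- (N2) In $\mathbb R$, the expectation of any 1-Lipschitz function differs from its normal value by at most $Cb$ [13].

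### 2.2 Neighbouring particles

**Lemma 1.** $E\,\eta_t(0)\eta_t(1)\le m^2+2\rho(t)+CD(t)$.

*Proof.* We have $\eta(0)\eta(1)=\sigma(0)\sigma(1)+2|\chi(0)|$. It therefore suffices to study $F(y,t)=E\sigma_t(0)\sigma_t(y)$ for $y\ge1$.

Split the generator into stirring, which exchanges the contents of each bond with rate 1, and a remainder. The remainder acts only on bonds with $\chi\ne0$, and it sends $\sigma(x)$ to $(a-2)(\chi(x-1)-\chi(x))$. For $y\ge2$ no bond contains both $0$ and $y$, so the product rule applies. Thus
$$\partial_tF=2\Delta F+(a-2)\big(h(y-1)-h(y)\big)+O(\rho)\mathbf 1_{y=1}.$$
Here $\Delta$ is reflected at $y=\frac12$, and $h(y)=E\sigma(0)\chi(y)-E\sigma(y+1)\chi(0)$ satisfies $|h|\le2\rho$.

Initially $F=m^2$. The reflected kernel between $1$ and $y$ is $p_{2s}(y-1)+p_{2s}(y)$. By (2.2), its supremum and its total variation are at most $C(1+s)^{-1/2}$. Duhamel's formula and a summation by parts give $|F(1,t)-m^2|\le CD(t)$. ∎

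The next lemma says that the two species cannot share a region without reacting, an idea which goes back to [6]. For an integer $\ell\ge1$ let
$$w_\ell(x)=\frac{(\ell-|x|)^+}{\ell^2},\qquad N_\ell(t)=E\Big|\sum_xw_\ell(x)\sigma_t(x)\Big|.$$
Since $\sum w_\ell=1$, we have $N_\ell(t)\le n(t)$.

**Lemma 2.** *There is $\kappa\in(0,1)$, depending only on $a$, such that for all $t$ and $\ell$*
$$n(t+\ell^2)\le(1-\kappa)\,n(t)+\kappa N_\ell(t).$$

*Proof.* Give each bond two independent Poisson clocks. The first has rate 1 and exchanges the contents of the bond, unless $\chi\ne0$. The second has rate $a$ and empties the bond if $\chi\neq0$. Call a ring of either clock on a bond with $\chi\ne0$ a *collision*.

Label the sites at time $t$, and exchange the labels of a bond at every ring of its first clock. A label keeps its charge until it takes part in a collision. Let $I_x$ indicate that the label $x$ does so during $(t,t+\ell^2]$. Each collision involves two labels, so translation invariance gives
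$$EI_0\le2(1+a)\int_t^{t+\ell^2}\rho\,dr=\frac{1+a}{a}\big(n(t)-n(t+\ell^2)\big). \tag{2.8}$$

The distance between two labels is a random walk with rate 2 in each direction, except that the step from 1 to 0 is replaced by an exchange of rate 1. The two labels are therefore exchanged with at least half the probability that a free walk reaches 0. By the central limit theorem, labels at distance at most $2\ell$ are exchanged within time $\ell^2$ with probability at least some absolute $\kappa_0>0$. This event is independent of $\sigma_t$. If the two labels have opposite charges at time $t$, it forces $I_x+I_y\ge1$.

Let $\bar A_z$ and $\bar B_z$ be the $w_\ell$-averages around $z$ of the occupation numbers of the two species at time $t$. With $0/0=0$, define
$$\nu(x,y)=\mathbf 1\{\sigma_t(x)=1,\ \sigma_t(y)=-1\}\sum_z\frac{w_\ell(z-x)\,w_\ell(z-y)}{\max(\bar A_z,\bar B_z)}.$$
This vanishes for $|x-y|>2\ell$. It satisfies $\sum_y\nu(0,y)+\sum_x\nu(x,0)\le1$, because each sum is at most 1 and at most one of them is non-zero. By translation invariance,
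$$E\sum_y\nu(0,y)=E\min(\bar A_0,\bar B_0)=\tfrac12\big(n(t)-N_\ell(t)\big).$$
Using translation invariance once more,
$$\kappa_0E\sum_y\nu(0,y)\le E\sum_y\nu(0,y)(I_0+I_y)=E\,I_0\Big[\sum_y\nu(0,y)+\sum_x\nu(x,0)\Big]\le EI_0.$$
Together with (2.8) this proves the lemma with $\kappa=a\kappa_0/(2+2a)$. ∎

### 2.3 The absolute value of a martingale

Define
$$\Phi(x,v)=E|x+\sqrt v\,\mathcal N|=|x|+\int_0^v\varphi_{v'}(x)\,dv'.$$
Then $\partial_v\Phi=\frac12\partial_x^2\Phi=\varphi_v$ and $|\partial_x^3\Phi|\le C/v$. The following lemma is a variant of Lindeberg's method for martingales (compare [14]).

**Lemma 3.** *Let $Z$ be a square integrable martingale with $Z_0=0$, jumps bounded by $b$, and continuous predictable bracket. Let $U\in\mathbb R$, $V\ge0$ and $\delta>0$ be constants, and put $Q=|\langle Z\rangle_t-V|$. Then*
$$\big|E|U+Z_t|-\Phi(U,V)\big|\le3\int_V^{V+2\delta}\varphi_v(U)\,dv+\frac{C}{\sqrt\delta}\,E(Q-\delta)^++\frac{Cb}{\delta}\,E\langle Z\rangle_t. \tag{2.9}$$

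*Proof.* Put $X=U+Z$. Let $v_r\ge\delta$ be continuous, adapted and non-increasing, with $v_0$ constant. Apply Itô's formula and expand each jump to second order. For any stopping time $\tau\le t$ this gives
$$E\Phi(X_\tau,v_\tau)-\Phi(U,v_0)=E\int_0^\tau\varphi_{v_r}(X_r)\,\big(d\langle Z\rangle_r+dv_r\big)+O\big(b\delta^{-1}E\langle Z\rangle_t\big). \tag{2.10}$$

For the upper bound take $\tau=t$ and $v_r=\delta+(V+\delta-\langle Z\rangle_r)^+$. Then $v_0=V+2\delta$, and the integral in (2.10) is at most $(2\pi\delta)^{-1/2}(Q-\delta)^+$. The bound follows from $|x|\le\Phi(x,v)$.

For the lower bound put
$$\Psi(x,v)=\Phi(x,v)-3\big[\Phi(x,v+\delta)-\Phi(x,v)\big].$$
For $v\le\delta\le v'\le2\delta$ we have $\varphi_v\le\sqrt{2\delta/v}\,\varphi_{v'}$. Hence $\int_0^\delta\varphi_v\,dv\le3\int_\delta^{2\delta}\varphi_v\,dv$, that is, $\Psi(x,\delta)\le|x|$. Also $|\partial_v\Psi|\le C\delta^{-1/2}$ for $v\ge\delta$.

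Let $\tau$ be the first time at which $\langle Z\rangle$ reaches $(V-\delta)^+$, or $t$ if this is earlier. Up to $\tau$ set $v_r=\delta+(V-\delta)^+-\langle Z\rangle_r$. Then $v_\tau-\delta\le(Q-\delta)^+$. Since $|X|$ is a submartingale,
$$E|X_t|\ge E\Psi(X_\tau,\delta)\ge E\Psi(X_\tau,v_\tau)-C\delta^{-1/2}E(Q-\delta)^+.$$
The integral in (2.10) now vanishes, both for $v_r$ and for $v_r+\delta$. So $E\Psi(X_\tau,v_\tau)$ equals $\Psi(U,v_0)$ up to the jump error. Finally $v_0\in[V,V+\delta]$, and therefore $\Psi(U,v_0)\ge\Phi(U,V)-3\int_V^{V+2\delta}\varphi_v(U)\,dv$. ∎

## 3 The Coarse-Grained Charge

Throughout this section $t$ is larger than a constant and $|m|\le\bar mt^{-1/4}$. In particular the variance $2c_0-m^2$ of $\sigma_0(x)$ is at least $c_0$. Set
$$\theta=\sqrt{\ln t},\qquad\ell=\lceil\theta^{1/2}t^{3/8}\rceil,\qquad\epsilon=\theta t^{-3/4},\qquad\lambda=\theta t^{-3/8}, \tag{3.1}$$
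so that $\ell\sqrt\epsilon\ge\theta$.

No a priori decay of $n$ is assumed. Instead, our bounds contain the finite number
$$S=S(t)=1+\sup_{2\le r\le t}\frac{\sqrt r}{\ln r}\,\big(n(r)-n_0(r)\big)^+,$$
which will be shown to be bounded in Section 4.

**Proposition.** $\ |N_\ell(t)-n_0(t)-n_1(t)|\le CS\,\theta\,t^{-1/2}$.

### 3.1 Reduction to a martingale

For $0\le r\le t$ we abbreviate $s=\ell^2+t-r$. Put
$$f_r=P_{t-r}w_\ell,\qquad g_r=\nabla f_r,\qquad k_r(x)=g_r(x)^2+g_r(x-1)^2,\qquad\gamma_s(x)=s^{-1}e^{-|x|/\sqrt s}.$$
Then
$$|g_r(x)|\le C\gamma_s(x),\qquad g_r(x)=\varphi_{2s}'(x)+O(\ell s^{-3/2}). \tag{3.2}$$
For $t-r\ge\ell^2$ this follows from (2.2) and (2.3), since $w_\ell$ is supported in $[-\ell,\ell]$. For $t-r\le\ell^2$ use $|\nabla w_\ell|\le\ell^{-2}$ and (2.2) with $k=0$. In that range the second statement follows from the first.

We have $\sum_x\gamma_s\le Cs^{-1/2}$, and $\sum_x\gamma_s^2|x|^j\le Cs^{(j-3)/2}$ for $j=0,1,2$. Since $\int\varphi_{2s}'(x)^2|x|\,dx=1/(4\pi s)$, (3.2) gives
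$$\sum_xk_r(x)|x|=\frac1{2\pi s}+O(\ell s^{-3/2}).$$
Integrating over $r$ produces the logarithm:
$$\Lambda:=\int_0^t\sum_xk_r(x)|x|\,dr=\frac1{2\pi}\ln\frac t{\ell^2}+O(1)=\frac{\ln t}{8\pi}+O(\ln\theta). \tag{3.3}$$

The definition of $S$ gives $n(r)\le CS(1+r)^{-1/4}$ for $r\le t$. Splitting at $r=t/2$ and using (2.1), we get
$$\bar D:=\int_0^t\rho(r)s^{-1/2}\,dr\le Ct^{-1/2}+C\ell^{-1}n(t/2)\le CSt^{-1/2}. \tag{3.4}$$
Splitting at $s'=s/2$ shows that $\int_{\ell^2}^ss'^{-3/2}(1+s-s')^{-1/2}ds'\le C\ell^{-1}s^{-1/2}$. By Fubini's theorem,
$$\int_0^ts^{-3/2}\big(D(r)+\rho(r)\big)\,dr\le C\ell^{-1}\bar D. \tag{3.5}$$

Now apply (2.5) to $f_r$, with
$$U=\sum_xw_\ell(x)u_t(x)=\sum_xf_0(x)\sigma_0(x),\qquad Z_r=\int_0^r\sum_xg_{r'}(x)\,dM_{r'}(x).$$
The term containing $a-2$ has mean absolute value at most $C\bar D$. Hence
$$N_\ell(t)=E|U+Z_t|+O(St^{-1/2}). \tag{3.6}$$

### 3.2 The initial condition

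Define the following functions of $\sigma_0$:
$$J=\tfrac12\big(u_t(1)-u_t(-1)\big),\qquad V=\Lambda|J|,\qquad\mu=\max(1,|U|/\lambda),$$
$$\xi_r(x)=u_r(x)-U-Jx,\qquad\Xi=\int_0^t\sum_x\gamma_s(x)^2|\xi_r(x)|\,dr.$$

**Lemma 4.**

(i) $E|u_r(0)|=n_0(r)+O(r^{-1/2})$ *for* $1\le r\le t$.

(ii) $E\big[\big(1+(t^{3/4}J)^4+(t^{3/4}\Xi)^2\big)\,\mu^{-5/4}\big]\le C\lambda t^{1/4}$.

(iii) $E\Phi(U,V+v_0)=n_0(t)+n_1(t)+O(\theta t^{-1/2})$, *uniformly in* $0\le v_0\le2\epsilon$.

*Proof.* (i) The variable $u_r(0)$ has mean $m$ and variance $(2c_0-m^2)p_{2r}(0)=\Sigma_r^2(1+O(r^{-1/2}))$. Its independent summands are $O(r^{-1/2})$. Apply (N2).

(ii) For $t/2\le r\le t$, (2.2) gives $\|\Delta u_r(x)\|_2\le Ct^{-5/4}$. Taylor's formula in space and the equation $\partial_ru=\Delta u$ then give
$$\|U-u_t(0)\|_2\le C\ell^2t^{-5/4},\qquad\|\xi_r(x)\|_2\le C(x^2+s)\,t^{-5/4}. \tag{3.7}$$
For $r\le t/2$ we use $\|\xi_r(x)\|_2\le C(1+r)^{-1/4}+C|x|t^{-3/4}$. Both ranges together yield
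$$\int_0^t\sum_x\gamma_s^2\,\|\xi_r(x)\|_2\,dr\le Ct^{-3/4}. \tag{3.8}$$

Let $G$ be a centred linear function of $\sigma_0$, such as $J$ or $\xi_r(x)$. We claim that for $p\in\{0,2,4\}$ and $y\ge t^{-1/2}$
$$E\big[|G|^p;\,|U|\le y\big]\le C\|G\|_2^p\;y\,t^{1/4}. \tag{3.9}$$
Split $G$ and $U$ into the contributions of even and of odd sites. Each part of $U$ has variance of order $t^{-1/2}$ and summands $O(t^{-1/2})$. By (N1) it lies in any given interval of length $2y$ with probability at most $Cyt^{1/4}$. The even part of $G$ is independent of the odd part of $U$, and conversely. Each part of $G$ has $p$-th moment at most $C\|G\|_2^p$. This proves (3.9).

By Minkowski's inequality, (3.8) and (3.9) give $E[\Xi^2;|U|\le y]\le Ct^{-3/2}yt^{1/4}$. Also $\|J\|_2\le Ct^{-3/4}$. Summing over $y=2^j\lambda$, $j\ge0$, proves (ii).

(iii) By (i) and (3.7), $E|U|=n_0(t)+O(\theta t^{-1/2})$. Let $\Sigma^2$ be the variance of $U$. From (3.7), (2.3) and $\int\varphi_{2t}'^{\,2}\,dx=(8\pi t)^{-1/2}/(4t)$ we obtain
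$$\Sigma=\Sigma_t\big(1+O(\theta t^{-1/4})\big),\qquad\|J\|_2=\frac{\Sigma_t}{2\sqrt t}\big(1+O(t^{-1/2})\big). \tag{3.10}$$
The coefficients of $U$ are even in $x$ and those of $J$ are odd, so $U$ and $J$ are uncorrelated. The summands of the normalized pair are $O(t^{-1/4})$. Let $\tilde U,\tilde J$ be independent normal variables with the same means and variances. We have
$$E\Phi(U,V+v_0)-E|U|=\int_0^\infty dv\int_0^\infty dy\;|\varphi_v'(y)|\;P\big(|U|<y,\ \Lambda|J|+v_0>v\big).$$

We replace $(U,J)$ by $(\tilde U,\tilde J)$ on the right-hand side. The event is a union of at most two disjoint convex sets, so by (N1) its probability changes by $O(t^{-1/4})$. The range $v\le t^{-1/2}$ therefore contributes an error
$$Ct^{-1/4}\int_0^{t^{-1/2}}\varphi_v(0)\,dv=O(t^{-1/2}).$$
For $v>t^{-1/2}$ both probabilities are at most $C\theta^4t^{-3/2}v^{-2}$ by Chebyshev's inequality. This range contributes $O(\theta^4t^{-3/4})$.

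Since $E\varphi_v(\tilde U)=\varphi_{\Sigma^2+v}(m)$, whose derivative in $v$ is $O(\Sigma^{-3})$, the normal expression equals
$$E\int_0^{\Lambda|\tilde J|+v_0}\varphi_{\Sigma^2+v}(m)\,dv=\frac{\Lambda\|J\|_2}{\pi\Sigma}\,e^{-m^2/2\Sigma^2}+O\big(\epsilon t^{1/4}+\theta^4t^{-3/4}\big).$$
By (3.3) and (3.10) this is $n_1(t)+O(\theta t^{-1/2})$. ∎

### 3.3 The bracket

We now show that $\langle Z\rangle_t$ is close to $V$. High accuracy is needed only when $U$ is small, so we let the tolerance grow with $|U|$:
$$\delta=\epsilon\,\mu^{3/2},\qquad Q=|\langle Z\rangle_t-V|.$$

**Lemma 5.** $\ E\big[\delta^{-1/2}(Q-\delta)^+\big]\le CS\,\theta\,t^{-1/2}$.

*Proof.* We have $\langle Z\rangle_t=\int_0^t\sum_xg_r^2q_r\,dr$. Insert (2.4) and the identity
$$\eta=|u|+(\sigma-u)\operatorname{sgn}u+\omega. \tag{3.11}$$
This gives $\langle Z\rangle_t=W+Y+R$, where
$$W=\int_0^t\sum_xk_r|u_r|\,dr,\qquad Y=\int_0^t\sum_xk_r(\sigma_r-u_r)\operatorname{sgn}u_r\,dr,$$
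$$R=\int_0^t\sum_x\Big[k_r\omega_r+g_r^2\big(a|\chi_r|-2\eta_r(x)\eta_r(x+1)\big)\Big]dr.$$

**The term $W$.** Since $u_r(x)=U+Jx+\xi_r(x)$,
$$|W-V|\le C_1\big(|U|/\ell+\Xi\big)$$
for a constant $C_1$. By (3.1), $|U|/\ell\le\lambda\mu/\ell\le\theta^{-1/2}\epsilon\mu$. Thus $C_1|U|/\ell\le\delta/3$ for large $t$.

**The term $R$.** By (2.7), Lemma 4(i) and the definition of $S$,
$$E\omega_r(x)\le CS\theta^2(1+r)^{-1/2}+CD(r).$$
Also $\int_0^ts^{-3/2}(1+r)^{-1/2}dr\le C\ell^{-1}t^{-1/2}$ and $m^2\le Ct^{-1/2}$. Lemma 1, (3.4) and (3.5) therefore give
$$E|R|\le CS\,\theta^2\ell^{-1}t^{-1/2}. \tag{3.12}$$

**The term $Y$.** Apply (2.5) to the test function
$$\tilde f_r=\int_r^tP_{r'-r}\big(k_{r'}\operatorname{sgn}u_{r'}\big)\,dr',$$
which is determined by $\sigma_0$. It vanishes at $r=t$ and satisfies $(\partial_r+\Delta)\tilde f_r=-k_r\operatorname{sgn}u_r$. Hence $Y=Y_1+Y_2$ with
$$Y_1=\int_0^t\sum_x\nabla\tilde f_r\,dM_r,\qquad Y_2=(a-2)\int_0^t\sum_x\nabla\tilde f_r\,\chi_r\,dr.$$

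We claim that
$$|\nabla\tilde f_r(x)|\le C\int_{\ell^2}^s\big(|\nabla p_{s-s'}|*\gamma_{s'}^2\big)(x)\,ds'\le C\ell^{-1}\gamma_s(x). \tag{3.13}$$
To see the second inequality, use $\gamma_s(x-y)\le\gamma_s(x)e^{|y|/\sqrt s}$ and distinguish two ranges.

- For $s'\le s/2$ we have $|\nabla p_{s-s'}|\le C\gamma_s$. The convolution is then at most $Cs'^{-3/2}\gamma_s(x)$.
- For $s'\ge s/2$ we have $\gamma_{s'}^2\le4s^{-1}\gamma_s$. By (2.2) the convolution is then at most $Cs^{-1}(1+s-s')^{-1/2}\gamma_s(x)$.

Integration over $s'$ proves (3.13).

It follows that $E|Y_2|\le C\ell^{-1}\bar D$, so $Y_2$ obeys the bound (3.12). Since $q(x)\le(1+a)(\eta(x)+\eta(x+1))$,
$$E_0Y_1^2\le C\ell^{-2}\int_0^t\sum_x\gamma_s^2\,E_0\eta_r(x)\,dr.$$
Inserting (3.11) again, we obtain
$$E_0Y_1^2\le C\ell^{-2}\big(|U|/\ell+\theta^2|J|+\Xi+R'\big), \tag{3.14}$$
where
$$R'=\int_0^t\sum_x\gamma_s^2\big(E_0\omega_r+|E_0\sigma_r-u_r|\big)\,dr.$$
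By (2.6) and the argument used for $R$, the variable $R'$ also obeys (3.12).

**Collecting the terms.** Using $(z-y)^+\le z^2/4y$ with $y=\delta/3$, we have
$$(Q-\delta)^+\le\frac{Y_1^2+C_1^2\Xi^2}{\delta}+|R|+|Y_2|.$$
Multiply by $\delta^{-1/2}$ and take expectations, using (3.14) for $Y_1^2$. There are three contributions.

1. Since $\delta\ge\epsilon$ and $\ell^2\epsilon\ge1$, the variables $R$, $Y_2$ and $R'$ contribute at most
$$CS\,\theta^2t^{-1/2}/(\ell\sqrt\epsilon)\le CS\,\theta\,t^{-1/2}.$$
2. By Lemma 4(ii), $\Xi^2$ contributes at most
$$C\epsilon^{-3/2}t^{-3/2}\,\lambda t^{1/4}=C\theta^{-1/2}t^{-1/2}.$$
3. The first three terms in the parentheses of (3.14) sum to at most $\theta^2t^{-3/4}\mu\,(1+t^{3/4}|J|+t^{3/4}\Xi)$. Since $\delta^{-3/2}\mu=\epsilon^{-3/2}\mu^{-5/4}$, Lemma 4(ii) bounds their contribution by
$$C\ell^{-2}\epsilon^{-3/2}\,\theta^2t^{-3/4}\,\lambda t^{1/4}\le C\theta^{1/2}t^{-1/2}.$$

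This proves the lemma. ∎

### 3.4 Proof of the Proposition

Given $\sigma_0$, the quantities $U$, $V$ and $\delta$ are constants, and the jumps of $Z$ are at most $b=C\ell^{-2}$. We apply Lemma 3 conditionally and average over $\sigma_0$. By (3.6) and Lemma 4(iii), it remains to show that each term on the right of (2.9) has mean $O(S\theta t^{-1/2})$.

**First term.** On $\{|U|\le\lambda\}$ we have $\delta=\epsilon$. The integral equals $\Phi(U,V+2\epsilon)-\Phi(U,V)$ there. This difference is non-negative everywhere, and its mean is $O(\theta t^{-1/2})$ by Lemma 4(iii).

On $\{|U|>\lambda\}$ we use
$$\varphi_v(U)\le Cv^4|U|^{-9},\qquad|U|=\lambda\mu,\qquad V+2\delta\le C\lambda^2(1+t^{3/4}|J|)\,\mu^{3/2}.$$
The integral is then at most $C\epsilon\lambda^{-1}(1+t^{3/4}|J|)^4\mu^{-3/2}$. By Lemma 4(ii) its mean is at most $C\epsilon t^{1/4}=C\theta t^{-1/2}$.

**Second term.** This is Lemma 5.

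**Third term.** We have $b/\delta\le C$ and
$$E\langle Z\rangle_t\le C\int_0^ts^{-3/2}n(r)\,dr\le CSt^{-5/8}.$$
This completes the proof. ∎

## 4 The Concentration

### 4.1 Proof of the Theorem

We consider only times with $|m|\le\bar mt^{-1/4}$; they form an interval starting at 0. For bounded $t$ the inequality (1.3) is trivial. Put
$$e(t)=n(t)-n_0(t)-n_1(t),\qquad z(t)=e(t)^+\sqrt{t/\ln t}.$$
Since $|n_0'|+|n_1'|\le Ct^{-5/4}$, the function $n_0+n_1$ varies by at most $C\sqrt{\ln t/t}$ on $[t,t+\ell^2]$. Lemma 2 and the Proposition therefore give
$$e(t+\ell^2)\le(1-\kappa)\,e(t)+CS(t)\sqrt{\ln t/t}. \tag{4.1}$$

Define $t_{k+1}=t_k+\ell(t_k)^2$ and $z_k=\max_{j\le k}z(t_j)$. Take $t_0$ so large that $\sqrt{t/\ln t}$ grows by a factor at most $1+\kappa/4$ in each step. Then (4.1) gives
$$z(t_{k+1})\le(1-\tfrac34\kappa)\,z_k+CS(t_k). \tag{4.2}$$
Because $n$ is non-increasing, $z(t)\le2z_k+C$ on $[t_k,t_{k+1}]$. Consequently
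$$S(t_k)\le S(t_0)+C+\frac{2z_k}{\sqrt{\ln t_0}}. \tag{4.3}$$

The constants in (4.2) and (4.3) do not depend on $t_0$. For a sufficiently large fixed $t_0$ we thus have
$$z(t_{k+1})\le(1-\kappa/2)\,z_k+CS(t_0).$$
Since $n\le1$, both $S(t_0)$ and $z_0$ are at most $C\sqrt{t_0}$. By induction $z_k$ is bounded, and so are $z(t)$ and $S(t)$. This is the upper bound in (1.3).

The lower bound follows from $n(t)\ge N_\ell(t)$ and the Proposition, now that $S$ is bounded. ∎

### 4.2 Misplaced particles

Splitting the integral in (2.6) at $r=t-\ell^2$ gives
$$D(t)\le\sqrt2\,\bar D+\frac{n(t-\ell^2)-n(t)}{2a}.$$
By (3.4) and the Theorem this is $O(\sqrt{\ln t/t})$. Then (2.7) and Lemma 4(i) show that the concentration of misplaced particles is
$$\tfrac12E\omega_t(0)=\frac{\ln t}{32\pi^2\sqrt t}\,e^{-m^2/2\Sigma_t^2}+O\Big(\sqrt{\tfrac{\ln t}{t}}\Big). \tag{4.4}$$
To leading order, the correction to each concentration equals the density of particles which lie in a domain that the heat equation assigns to the other species.

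### 4.3 Equivalent models

Simon [4] found a similarity transformation from the annihilation model to models with two-species coagulation. Let $a,\alpha,\beta\ge1$ and $\alpha^{-1}+\beta^{-1}\ge1$. Keep the diffusion, and replace the annihilation by the following reactions and their mirror images:

- $AB\to\emptyset\emptyset$ with rate $a(\alpha^{-1}+\beta^{-1}-1)$;
- $AB\to\emptyset A$ with rate $1-\beta^{-1}$, and $AB\to A\emptyset$ with rate $(a-1)(1-\beta^{-1})$;
- $AB\to B\emptyset$ with rate $1-\alpha^{-1}$, and $AB\to\emptyset B$ with rate $(a-1)(1-\alpha^{-1})$.

In the list printed in [4], $\alpha$ and $\beta$ are interchanged in the four coagulation rates, so we verify the version above.

The inverse transformation is a thinning, which keeps each $A$ with probability $1/\alpha$ and each $B$ with probability $1/\beta$. We check on two sites that the new generator followed by thinning equals thinning followed by the annihilation generator. For the state $AB$ both orders give
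$$\frac a{\alpha\beta}\big(|\emptyset\emptyset\rangle-|AB\rangle\big)+\frac{1-\beta^{-1}}\alpha\big(|\emptyset A\rangle-|A\emptyset\rangle\big)+\frac{1-\alpha^{-1}}\beta\big(|B\emptyset\rangle-|\emptyset B\rangle\big).$$
The state $BA$ is its mirror image. On the other states, and on their thinnings, both generators act as stirring, which commutes with thinning.

The concentrations of the new model are therefore $\hat c_A=\alpha c_A$ and $\hat c_B=\beta c_B$. For uncorrelated initial conditions with $\hat c_A(0)/\alpha=\hat c_B(0)/\beta>0$, (1.2) gives
$$\hat c_A(t)=\frac{\sqrt{\alpha\,\hat c_A(0)}}{(2\pi)^{3/4}\,t^{1/4}}+\frac{\alpha\ln t}{32\pi^2\sqrt t}+O\Big(\sqrt{\tfrac{\ln t}{t}}\Big),\qquad\hat c_B(t)=\frac\beta\alpha\,\hat c_A(t). \tag{4.5}$$

## Conclusions

The amplitude $K=(2\pi)^{-3/4}$, tested numerically in [4], is exact for the hard-core model at every annihilation rate. The correction exponent left open there is $x=\frac12$, with a logarithmic factor whose coefficient is $1/(32\pi^2)$. Both terms have been extended to an imbalance of order $t^{-1/4}$ and to the equivalent coagulation models.

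The annihilation rate appears in neither term. Relative to the model with $a=2$, each reaction moves only a bounded charge over one lattice spacing, and the accumulated drift (3.4) is of order $t^{-1/2}$ without a logarithm.

Our remainder is larger than $t^{-1/2}$ by a factor $\sqrt{\ln t}$. We expect its true order to be $t^{-1/2}$, but we have neither proved this nor computed the coefficient of such a term.
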